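\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=24mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Criteria for the uniform asymptotics of heat kernels\\ of convolution type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The heat kernel of the Laplace operator is given at all points by one formula, $(4\pi t)^{-d/2}e^{-|x|^2/4t}$. The heat kernel of the discrete Laplacian on $\mathbb Z$ also obeys a single two-sided estimate, in which the square is replaced by the Legendre transform of $\cosh$, see \cite{Davies,Pang}. We ask when a description of this kind exists for the non-local equation
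\[
\partial_tu=a*u-u\qquad\text{in }\R^d,
\]
where $a$ is an even probability density with a light tail. The fundamental solution is $e^{-t}\delta+v$, with
\begin{equation}\label{v}
v(x,t)=e^{-t}\sum_{k\ge1}\frac{t^k}{k!}\,a^{*k}(x).
\end{equation}
It is the law of the compound Poisson process $X_t$ with jump density $a$. Put
\[
\Lambda(\gamma)=\int e^{\gamma\cdot y}a(y)\,dy,\qquad H=\nabla\nabla\Lambda,\qquad
\Phi(r)=\sup_\gamma\big(\gamma\cdot r-\Lambda(\gamma)+1\big).
\]
The natural candidate for the asymptotics of $v$ is the saddle point expression
\begin{equation}\label{w}
w(x,t)=\frac{e^{-t\Phi(x/t)}}{\sqrt{\det(2\pi tH(\gamma))}},\qquad\text{where }x=t\nabla\Lambda(\gamma).
\end{equation}

Grigor'yan, Kondratiev, Piatnitski and Zhizhina \cite{GKPZ} studied kernels with $a(y)\le Ce^{-b|y|^p}$, $p\ge1$, in four regions: $|x|=O(\sqrt t)$, $\sqrt t\ll|x|\ll t$, $|x|\asymp t$ and $|x|\gg t$. Their Theorem 3.8 states that $\ln v(x,t)\sim-t\Phi(r)$ when $x/t\to r\ne0$. For $p=1$ it requires a steepness condition ${\bf A}_1^s$, and under a weaker condition ${\bf A}_1$ only the upper bound is proved. In the region $|x|\gg t$ their result for general kernels is an upper bound with a non-sharp constant. (Their function $\Phi$ equals $\min_{z>0}\{1-z+z\ln z+zI(r/z)\}$, where $I$ is the rate function of $a$. It is convex and its Legendre transform is $\Lambda-1$, so it coincides with ours.)

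When $\gamma$ stays in a compact subset of the interior of $\{\Lambda<\infty\}$, relations of the type $v\sim w$ are classical \cite{Dan1,Jensen}. Beyond this range they have been proved for regular distributions, for instance log-concave ones; see \cite{BKR,BNK,BM,Jensen}. The closest result is due to Knopova and Kulik \cite{KK}. They obtained the saddle point formula as $t+x\to\infty$ for one-dimensional L\'evy processes with all exponential moments, under conditions on the tail and a smoothness condition that excludes finite L\'evy measures. H\"ogele and Wetzel \cite{HW} found fine bounds for $\ln v$ when $a=e^{-f(|y|)}$ with $f$ smoothly regularly varying of index greater than one. Regular kernels with exponential decay were treated in \cite{KS,BK}. These works give sufficient conditions.

Here we impose no regularity on $a$, we include the case $p=1$, and we look for conditions that are also necessary. The results are as follows.

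(i) For every kernel we find the zone in which $v$ has the Gaussian form predicted by \eqref{w}. It is governed by the kurtosis $q(\gamma)$ of the measure $e^{\gamma\cdot y}a(y)dy$. The sufficient and the necessary conditions differ by an iterated logarithm, which cannot be removed (Theorem \ref{T1}).

(ii) We characterize the kernels for which this zone is the whole space. For them $v=w\,(1+O(1/t))$ uniformly in $x$ (Theorems \ref{T2} and \ref{T3}).

(iii) We prove the logarithmic asymptotics of \cite{GKPZ} without steepness, and show that it extends to the whole space if and only if a truncation condition holds (Theorem \ref{T4}). This condition may fail under the hypotheses of \cite{GKPZ}. Theorem \ref{T5} gives a formula for $|x|\gg t$ that is valid for all kernels.

We start, as usual, from the exponential change of measure. The difficulty is that the tilted kernels may come arbitrarily close to lattice measures, so that no uniform Cram\'er condition is available. However, the tilted symbol increases along each ray $s\mapsto s\gamma$, and its increments generate positive definite functions. (Comparison with the untilted symbol is already used in \cite{KK}.) Applying Wiener's inequality for positive definite functions at every scale, we bound the contribution of all resonant frequencies by a small multiple of the whole Fourier integral.

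\section{Kernels with arbitrary light tails}

\subsection{Main results}

Throughout, $a$ is an even Borel probability density such that, for some $b,T_0>0$ and $p\ge1$,
\begin{equation}\label{lt}
a(y)\le C_1e^{-b|y|^p},
\end{equation}
\begin{equation}\label{S}
a(y)\le C_1e^{-T_0\Phi(y/T_0)}.
\end{equation}
Since $v(y,T)\ge Te^{-T}a(y)$, condition \eqref{S} is necessary for the bound $v(y,T)\le Ce^{-T\Phi(y/T)}$ to hold at even one time $T$. It follows from \eqref{lt} if $p>1$, by Lemma \ref{L1} below. It also follows from \eqref{lt} if $p=1$ and
\[
({\bf A}_1)\qquad \Lambda(\gamma)=\infty\quad\text{for }|\gamma|>b,
\]
because then $\Phi(r)\le b|r|$. Condition ${\bf A}_1^s$ of \cite{GKPZ} says that $\int|y|e^{\gamma\cdot y}a\,dy=\infty$ for $|\gamma|=b$, and it implies ${\bf A}_1$. Thus all kernels of \cite[Theorems 3.4 and 3.8]{GKPZ} are covered. Positive constants $c,C$ depend only on $a$, unless other parameters have been fixed.

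Let $\Gamma$ be the interior of $\{\Lambda<\infty\}$. We call $a$ \emph{steep} if $|\nabla\Lambda|\to\infty$ at every point of $\partial\Gamma$. This holds for $p>1$, and also under ${\bf A}_1^s$, by Fatou's lemma and Lemma \ref{L1}. For steep kernels $\nabla\Lambda$ is a diffeomorphism of $\Gamma$ onto $\R^d$ \cite[Theorem 26.5]{Rock}, so $w$ is defined for all $x$.

For $\gamma\in\Gamma$ we write $a_\gamma(y)=e^{\gamma\cdot y}a(y)$ and $|\xi|_\gamma^2=H(\gamma)\xi\cdot\xi$, and we set
\[
q(\gamma)=\max_{\xi\ne0}\frac{\int(\xi\cdot y)^4a_\gamma(y)\,dy}{|\xi|_\gamma^4},\qquad
Q(\gamma)=\max_{0\le s\le1}\ q(s\gamma)\,\ln\Big(e+\ln\frac{\det H(s\gamma)}{\det H(0)}\Big).
\]
The tilted heat kernel and the real part of its symbol are
\[
f_\gamma(z,t)=e^{\gamma\cdot z-t(\Lambda(\gamma)-1)}v(z,t),\qquad
\psi_\gamma(\xi)=\int(1-\cos\xi\cdot y)\,a_\gamma(y)\,dy .
\]
For $x=t\nabla\Lambda(\gamma)$ and $\Sigma=tH(\gamma)$ put
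\[
\Delta(x,t)=\sup_z\Big|\sqrt{\det(2\pi\Sigma)}\,f_\gamma(z,t)-e^{-\frac12\Sigma^{-1}(z-x)\cdot(z-x)}\Big| .
\]
The relation $\Delta(0,t)\to0$ is the local central limit theorem, and smallness of $\Delta(x,t)$ is its counterpart near the point $x$. Taking $z=x$ gives $|v(x,t)/w(x,t)-1|\le\Delta(x,t)$.

\begin{theorem}[The zone of exact asymptotics]\label{T1}
Let $\gamma\in\Gamma$ and $x=t\nabla\Lambda(\gamma)$.

1) There is $C$ such that, for $t\ge CQ(\gamma)$,
\[
\Big|\frac{v(x,t)}{w(x,t)}-1\Big|\le C\,\frac{Q(\gamma)}t,\qquad \Delta(x,t)\le C\sqrt{\frac{Q(\gamma)}t}.
\]

2) Let $a$ be steep and $t\ge2$. If $\Delta(x',t)\le B$ for all $x'$ with $\Sigma^{-1}(x'-x)\cdot(x'-x)\le1$, then $q(\gamma)\le C_Bt$, where $C_B$ depends only on $B$ and $d$.

3) The iterated logarithm in $Q$ is optimal. Let $g>0$ be non-decreasing, with $g(h)=o(\ln\ln h)$ as $h\to\infty$. Then there is a kernel on $\R$, satisfying \eqref{lt} with $p=1$ and ${\bf A}_1^s$, such that $q(\gamma)(1+g(H(\gamma)))$ is bounded on $\Gamma$, while $\sup_xv(x,t)/w(x,t)=\infty$ for all large $t$.
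\end{theorem}

\begin{corollary}[The critical exponent]\label{C1}
Let $a$ be steep, let $N>1$, and put
\[
\vartheta=\limsup_{|\nabla\Lambda(\gamma)|\to\infty}\frac{\ln q(\gamma)}{\ln|\nabla\Lambda(\gamma)|}.
\]
As $t\to\infty$, the quantity $\sup_{|x|\le t^N}\Delta(x,t)$ tends to zero if $(N-1)\vartheta<1$, and is unbounded if $(N-1)\vartheta>1$.
\end{corollary}

For example, let $d=1$ and $a(y)\asymp e^{-|y|}(1+|y|)^{-\nu}$ with $1<\nu<2$. As $\gamma\uparrow1$ we have $\Lambda'\asymp(1-\gamma)^{\nu-2}$ and $q\asymp(1-\gamma)^{1-\nu}$, so the critical value is $N=1/(\nu-1)$.

\begin{theorem}[Exact asymptotics in the whole space]\label{T2}
For a steep kernel the following are equivalent:

{\rm(a)} $\sup_{x\in\R^d}\Delta(x,t)\to0$ as $t\to\infty$;

{\rm(b)} $q$ is bounded on $\Gamma$, and $v(x,t)/w(x,t)\to1$ uniformly in $x\in\R^d$ as $t\to\infty$;

{\rm(c)} for one $T\ge2$ and some $C$, we have $f_\gamma(z,T)\le C(\det H(\gamma))^{-1/2}$ for all $z\in\R^d$, $\gamma\in\Gamma$;

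{\rm(d)} for one $T>0$,
\begin{equation}\label{N}
\sup_{\gamma\in\Gamma}\ \sqrt{\det H(\gamma)}\int_{|\xi|\le1}e^{-T\psi_\gamma(\xi)}\,d\xi<\infty .
\end{equation}
Under these conditions $v(x,t)=w(x,t)\big(1+O(1/t)\big)$ uniformly in $x\in\R^d$.
\end{theorem}

The equivalence of (a) and (c) is an analogue, uniform in $\gamma$, of Gnedenko's criterion for the local limit theorem. On the line the boundedness of $q$ in (b) is automatic, apart from one class of kernels.

\begin{theorem}[1-D case]\label{T3}
Let $d=1$, let $a$ be steep, and write $\Gamma=(-b_*,b_*)$. Exclude the case in which $b_*<\infty$ and $\eps\mapsto\Lambda''(b_*-\eps)$ is regularly varying at $0$ with index $-3/2$. Then $v/w\to1$ uniformly in $x\in\R$ if and only if \eqref{N} holds for some $T$.
\end{theorem}

\begin{remark}{\rm
The excluded kernels imitate the inverse Gaussian law, for which the saddle point formula is exact \cite{Dan2}. We do not determine which of them satisfy $v/w\to1$ uniformly. For $d\ge2$ we leave the same question open for kernels with unbounded $q$.}
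\end{remark}

We turn to the logarithmic asymptotics, where steepness is not assumed. Put
\[
\ell_R(\gamma)=\int_{|y|\le R}(\cosh\gamma\cdot y-1)\,a(y)\,dy,\qquad \Phi_R(r)=\sup_\gamma\big(\gamma\cdot r-\ell_R(\gamma)\big).
\]
Then $\ell_\infty=\Lambda-1$ and $\Phi_\infty=\Phi$.

\begin{theorem}[Logarithmic asymptotics]\label{T4}
Consider the relation
\begin{equation}\label{log}
\ln v(x,t)=-(1+o(1))\Big(t\Phi(x/t)+\frac d2\ln t\Big),\qquad t\to\infty .
\end{equation}

1) The upper bound in \eqref{log} holds uniformly in $x\in\R^d$. The lower bound holds uniformly in $|x|\le Mt$, for every $M$.

2) Relation \eqref{log} holds uniformly in $x\in\R^d$ if and only if
\begin{equation}\label{trunc}
\Phi_{|x|}(x)/\Phi(x)\to1\quad\text{as }|x|\to\infty .
\end{equation}

3) If $p=1$ and ${\bf A}_1$ holds, then \eqref{trunc} is equivalent to the following condition: for every $b_1>b$,
\begin{equation}\label{trunc1}
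\min_{|\gamma|=b_1}\int_{|y|\le R}e^{\gamma\cdot y}a(y)\,dy\ge R\quad\text{for all large }R .
\end{equation}
\end{theorem}

If \eqref{trunc} fails, the rate function has to be replaced by the cost of the cheapest chain of jumps. For $L\ge1$ and $y\in L^{-1}\mathbb Z^d$, let $m_L(y)$ be the integral of $a$ over the cube of side $1/L$ centred at $y$. Define
\[
\mathcal D_L(x)=\inf\Big\{\sum_{j=1}^k\big(L-\ln m_L(y_j)\big):\ k\ge1,\ \ \Big|x-\sum_{j=1}^ky_j\Big|\le1+\frac{k\sqrt d}L\Big\}.
\]

\begin{theorem}[Extra-large deviations]\label{T5}
Assume \eqref{lt} only. As $L=\ln(|x|/t)\to\infty$, uniformly in $t\ge1$,
\[
\ln\int_{|z-x|\le1}v(z,t)\,dz=-(1+o(1))\,\mathcal D_L(x).
\]
The lower bound also holds for $\ln v(x,t)$ itself.
\end{theorem}

The averaging is needed because $v\ge te^{-t}a$, whereas $\mathcal D_L$ does not see the values of $a$ on null sets.

\begin{corollary}\label{C2}
If $p>1$, then $Q$ is bounded. Hence $v=w(1+O(1/t))$ and \eqref{log} hold uniformly in $x\in\R^d$.
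\end{corollary}

Under condition ${\bf A}_p$ of \cite{GKPZ}, $p>1$, the behaviour of $\Phi$ at infinity is given in \cite[Theorem 3.4]{GKPZ}. We then obtain $\ln v\sim-\frac p{p-1}(b(p-1))^{1/p}|x|(\ln\frac{|x|}t)^{(p-1)/p}$ in the whole region $|x|\gg t$.

\subsection{Properties of $\Lambda$ and $\Phi$}

Fix $R_0\ge1$ with $\int_{|y|\le R_0}a\ge\frac12$. The next lemma uses \eqref{lt} only.

\begin{lemma}\label{L1}
The following statements hold uniformly in $R_0\le R\le\infty$.

1. We have $H(\gamma)\ge ce^{c|\gamma|}\mathrm{Id}$ and
\[
c\min(|r|,|r|^2)\le\Phi(r)\le\Phi_R(r)\le C|r|\ln(2+|r|).
\]
The supremum defining $\Phi_R(r)$ is attained at a point with $|\gamma|\le C\ln(2+|r|)$. Moreover, $\Phi_R\to\Phi$ locally uniformly as $R\to\infty$.

2. For $\lambda\ge1$ and $0<\eps<1$,
\begin{equation}\label{scal}
\lambda\Phi_R(r)\le\Phi_R(\lambda r)\le\min\Big\{\lambda^2\Phi_R(r),\ \frac\lambda{1-\eps}\big(\Phi_R(r)+\lambda^{1/\eps}\big)\Big\}.
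\end{equation}

3. If $r=\nabla\ell_R(\gamma)$, then $\int_{|y|\le R}|y|a_\gamma\,dy\le C(1+\Phi_R(r))$. If $r=\nabla\Lambda(\gamma)$, then
\begin{equation}\label{trace}
\tr H(\gamma)\le Cq(\gamma)(1+\Phi(r))^2,\qquad \Phi(\nabla\Lambda(s\gamma))\le\Phi(r)\quad\text{for }0\le s\le1 .
\end{equation}
\end{lemma}

\begin{proof}
1. Since $a$ is bounded, for small $c$ the set $\{|y|\le R_0,\ |\theta\cdot y|\ge c,\ |\theta'\cdot y|\ge c\}$ has $a$-measure at least $\frac14$ for all unit vectors $\theta,\theta'$. As $a$ is even, this gives the bound for $H$, and also $1+\ell_R(\gamma)\ge ce^{c|\gamma|}$. The bound on the maximizer and the upper bound for $\Phi_R$ follow. The lower bound for $\Phi$ follows from $\Lambda(\gamma)-1\le C|\gamma|^2$ near $0$. Finally, for $R<\infty$ the functions $\gamma\cdot r-\ell_R(\gamma)$ are continuous and decrease in $R$. Their maxima over a fixed ball therefore converge to the maximum of the limit, and Dini's theorem gives local uniformity.

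2. The first inequality follows from convexity, and the bound $\lambda^2\Phi_R$ from $\ell_R(\lambda\gamma)\ge\lambda^2\ell_R(\gamma)$. The function $\Lambda_R=1+\ell_R$ is the Laplace transform of a probability measure. With $\theta=1-\eps$, the inequalities of Jensen and Young give
\[
\Lambda_R(\theta\gamma)\le\Lambda_R(\gamma)^\theta\le\theta\Lambda_R(\gamma)/\lambda+\eps\lambda^{\theta/\eps}.
\]
Hence $\Phi_R(r)\ge\theta\gamma\cdot r-\ell_R(\theta\gamma)\ge\frac\theta\lambda(\gamma\cdot\lambda r-\ell_R(\gamma))-\lambda^{1/\eps}$. Now take the supremum over $\gamma$.

3. From $u\sinh u\ge2(\cosh u-1)$ we get $\gamma\cdot r\le2\Phi_R(r)$. The integral of $|y|a_\gamma$ over $\{\gamma\cdot y\le b|y|/2\}$ is bounded, by \eqref{lt}. The rest is at most $\frac2b\int_{|y|\le R}(\gamma\cdot y)_+a_\gamma\le\frac2b(\gamma\cdot r+1)$. The bound for the trace follows from
\[
(\tr H)^3\le\Big(\int|y|a_\gamma\Big)^2\int|y|^4a_\gamma,\qquad \int|y|^4a_\gamma\le d\,q\,(\tr H)^2 .
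\]
The last claim holds because $\frac d{ds}\Phi(\nabla\Lambda(s\gamma))=s|\gamma|_{s\gamma}^2$.
\end{proof}

A bound on $q$ makes $\Lambda$ self-concordant in the sense of Nesterov and Nemirovskii \cite{NN}. The next lemma is proved by the standard device of that theory. Put
\[
\beta(\gamma,\gamma')=\Lambda(\gamma)-\Lambda(\gamma')-(\gamma-\gamma')\cdot\nabla\Lambda(\gamma'),\qquad
\bar q(\gamma)=\max_{0\le s\le1}q(s\gamma).
\]
Note that $1\le q(0)\le\bar q\le Q$.

\begin{lemma}\label{L2}
If $q\le K$ on the segment $[\gamma,\gamma']\subset\Gamma$, then
$\det H(\gamma)\le e^{2d+2dK\beta(\gamma,\gamma')}\det H(\gamma')$. In particular,
\begin{equation}\label{det}
\det H(\gamma)\le Ce^{2d\,\bar q(\gamma)\Lambda(\gamma)} .
\end{equation}
\end{lemma}

\begin{proof}
Assume $\gamma\ne\gamma'$. Let $\gamma_\tau=\gamma+\tau(\gamma'-\gamma)$ and $k(\tau)=\sqrt K\,|\gamma'-\gamma|_{\gamma_\tau}$. By the Cauchy--Schwarz inequality, $\big|\frac d{d\tau}|\xi|^2_{\gamma_\tau}\big|\le k(\tau)|\xi|^2_{\gamma_\tau}$ for all $\xi$. Therefore
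\[
\Big|\frac d{d\tau}\ln\det H(\gamma_\tau)\Big|\le d\,k(\tau),\qquad |(1/k)'|\le\tfrac12 .
\]
Put $\tau_0=1/k(0)$. For $\tau\le\tau_0$ we have $k\le2/\tau_0$. For $\tau\ge\tau_0$ we have $1/k\le\frac32\tau$, that is, $k\le\frac32\tau k^2$. Thus
\[
\int_0^1k\,d\tau\le2+\frac32\int_0^1\tau k^2d\tau=2+\frac32K\beta(\gamma,\gamma').
\]
For \eqref{det} take $\gamma'=0$.
\end{proof}

Since $a$ is even, $e^{\gamma\cdot y}$ may be replaced by $\cosh\gamma\cdot y$ in the definitions of $\Lambda$, $H$ and $\psi_\gamma$. So $\Lambda(s\gamma)$, $H(s\gamma)$ and $\psi_{s\gamma}(\xi)$ are non-decreasing in $s\ge0$. The function $\sqrt{2\psi_\gamma(\xi)}$ is the norm of $1-e^{i\xi\cdot y}$ in $L^2(a_\gamma dy)$, so it is subadditive in $\xi$. Taylor's formula and the Riemann--Lebesgue lemma give
\begin{equation}\label{psi}
\psi_\gamma(\xi)\le\tfrac12|\xi|_\gamma^2,\qquad
\psi_\gamma(\xi)\ge\tfrac13|\xi|_\gamma^2\ \ \text{if }q(\gamma)|\xi|^2_\gamma\le1,\qquad
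\psi_0(\xi)\ge c\min(|\xi|^2,1).
\end{equation}
Finally, \eqref{S} implies that, with $\hat a_\gamma(\xi)=\int e^{i\xi\cdot y}a_\gamma\,dy$,
\begin{equation}\label{sup}
\sup a_\gamma\le C_1e^{T_0(\Lambda(\gamma)-1)},\qquad \int|\hat a_\gamma|^2d\xi\le C\Lambda(\gamma)e^{T_0\Lambda(\gamma)} .
\end{equation}

\subsection{The zone of exact asymptotics. Proof of Theorem \ref{T1}, part 1}

Fix $\gamma\in\Gamma$ and write $\Lambda,H,q,\bar q,Q$ for the values at $\gamma$. Let $U=\{|\xi|\le1\}$, and let $t\ge1$ be so large that $\{t|\xi|_0^2\le1\}\subset U$. For $0\le s\le1$ put
\[
J=\int_Ue^{-t\psi_\gamma}d\xi,\qquad G_s=e^{-t(\psi_\gamma-\psi_{s\gamma})},\qquad
\mathcal B_s=\{\xi:\ t|\xi|^2_{s\gamma}\le\tfrac14\}.
\]
The first inequality below is a form of Wiener's inequality for positive definite functions, see \cite{GT}.

\begin{lemma}\label{L3}
For all $\xi_0\in\R^d$, $c_1>0$ and $u\ge0$,
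\begin{equation}\label{wiener}
\int_{\xi_0+\mathcal B_s}G_s\,d\xi\le2^{d+1}J,\qquad
\int_{t|\xi|_{s\gamma}^2\ge u}e^{-c_1t|\xi|^2_{s\gamma}}G_s\,d\xi\le C(c_1,d)\,e^{-c_1u/2}J .
\end{equation}
\end{lemma}

\begin{proof}
We have $G_s(\xi)=\mathbb Ee^{i\xi\cdot Y}$, where $Y$ is compound Poisson with the non-negative even L\'evy density $t(\cosh\gamma\cdot y-\cosh s\gamma\cdot y)a(y)$. The function $k=|\mathcal B_s|^{-1}\mathbf 1_{\mathcal B_s}*\mathbf 1_{\mathcal B_s}$ satisfies $\hat k\ge0$ and $2^{-d}\mathbf 1_{\mathcal B_s}\le k\le\mathbf 1_{2\mathcal B_s}$. Hence
\[
2^{-d}\int_{\xi_0+\mathcal B_s}G_s\le\int k(\xi-\xi_0)G_s(\xi)\,d\xi=\mathbb E\,e^{i\xi_0\cdot Y}\hat k(Y)\le\mathbb E\,\hat k(Y)\le\int_{2\mathcal B_s}G_s .
\]
The set $2\mathcal B_s$ lies in $U$, and on it $t\psi_{s\gamma}\le\frac12$. So the last integral is at most $e^{1/2}J$.

For the second inequality, factor out $e^{-c_1u/2}$, cover each shell $\{n-1\le t|\xi|_{s\gamma}^2\le n\}$ by $Cn^{d/2}$ translates of $\mathcal B_s$, and sum over $n\ge1$.
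\end{proof}

We first remove the high frequencies.

\begin{lemma}\label{L4}
If $t\ge C\bar q$, then uniformly in $z$
\[
f_\gamma(z,t)=(2\pi)^{-d}\int_Ue^{-i\xi\cdot z+t(\hat a_\gamma(\xi)-\Lambda)}d\xi+O(e^{-ct}J).
\]
\end{lemma}

\begin{proof}
Choose $c_0\in(0,\frac14]$ such that $\psi_0>c_0$ outside $U$. By \eqref{psi} and \eqref{det},
\[
J\ge c\det(tH)^{-1/2}\ge ct^{-d/2}e^{-d\bar q\Lambda}.
\]
As $\Lambda\ge1$, for $t\ge C\bar q$ any quantity bounded by $C(t\Lambda)^3e^{T_0\Lambda-c_0t\Lambda}$ is $O(e^{-ct}J)$. We call such quantities negligible.

By \eqref{v}, $f_\gamma=e^{-t\Lambda}\sum_{k\ge1}t^ka_\gamma^{*k}/k!$. The term $k=1$ is negligible by \eqref{sup}. The sum of the other terms is continuous, and its Fourier transform $\chi$ satisfies
\[
\chi=e^{-t\Lambda}\big(e^{t\hat a_\gamma}-1-t\hat a_\gamma\big),\qquad |\chi|\le t^2|\hat a_\gamma|^2e^{-t\min(\psi_\gamma,\Lambda)} .
\]
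In particular $\chi$ is integrable. Put
\[
E_s=\{\psi_{s\gamma}\le c_0\Lambda(s\gamma)\}\ \subset\ \widetilde E_s=\{\psi_{s\gamma}\le\tfrac34\Lambda(s\gamma)\}.
\]
On $\widetilde E_s$ we have $|\hat a_{s\gamma}|\ge\Lambda(s\gamma)/4$, so \eqref{sup} gives $|\widetilde E_s|\le Ce^{T_0\Lambda(s\gamma)}$. The integral of $|\chi|$ over the complement of $E_1$ is negligible. So is the error made in replacing $\chi$ by $e^{t(\hat a_\gamma-\Lambda)}$ on $U\cup E_1$. It remains to estimate $\int_{E_1\setminus U}e^{-t\psi_\gamma}$. As $E_0\subset U$, we may assume $\gamma\ne0$.

Choose $0=s_0<\dots<s_n=1$ with $\Lambda(s_j\gamma)=2^j$ for $j<n$ and $\Lambda\le2^n$. Each $\xi\in E_1\setminus U$ lies in $E_{s_j}\setminus E_{s_{j-1}}$ for some $j\ge1$. On this set monotonicity gives $\psi_{s_j\gamma}>c_02^{j-1}$, and so
\[
e^{-t\psi_\gamma}\le e^{-c_0t2^{j-1}}G_{s_j}.
\]
Take a maximal family of disjoint translates of $\frac12\mathcal B_{s_j}$ centred in $E_{s_j}$. By subadditivity of $\sqrt{\psi_{s_j\gamma}}$ they lie in $\widetilde E_{s_j}$. By \eqref{det} their number is therefore at most $Ct^{d/2}e^{(T_0+d\bar q)2^j}$. The translates of $\mathcal B_{s_j}$ with the same centres cover $E_{s_j}$. Now \eqref{wiener} yields
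\[
\int_{E_1\setminus U}e^{-t\psi_\gamma}d\xi\le CJt^{d/2}\sum_{j\ge1}e^{-2^j(c_0t/2-T_0-d\bar q)}\le Ce^{-ct}J .\qedhere
\]
\end{proof}

Next we separate the central part of the integral. Put
\[
\mathcal M=\{\xi\in U:\ q|\xi|^2_\gamma\le1\},\qquad
\mathcal R=\det(tH)^{1/2}\int_{U\setminus\mathcal M}e^{-t\psi_\gamma}d\xi .
\]

\begin{proposition}\label{P1}
If $t\ge C\bar q$ and $x=t\nabla\Lambda(\gamma)$, then
\[
\Delta(x,t)\le C\big(\sqrt{\bar q/t}+\mathcal R\big),\qquad |v(x,t)/w(x,t)-1|\le C\big(\bar q/t+\mathcal R\big).
\]
\end{proposition}

\begin{proof}
By \eqref{psi}, $\det(tH)^{1/2}J\le C+\mathcal R$. So by Lemma \ref{L4} it suffices to evaluate the integral over $\mathcal M$. Let $\eta=(tH)^{1/2}\xi$ and $\eps=\bar q/t$. Then
\[
t(\hat a_\gamma(\xi)-\Lambda)=i\xi\cdot x-\tfrac12|\eta|^2-iP(\eta)+\rho(\eta),
\]
where $P$ is a real cubic form, $|P|\le\sqrt\eps|\eta|^3/6$ and $|\rho|\le(q/t)|\eta|^4/24$. On $\mathcal M$ we have $|\rho|\le|\eta|^2/24$, and hence
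\[
e^{t(\hat a_\gamma-\Lambda)-i\xi\cdot x}=e^{-|\eta|^2/2}(1-iP(\eta))+O\big(\eps(|\eta|^4+|\eta|^6)e^{-|\eta|^2/3}\big).
\]
The set $\mathcal M$ is symmetric and contains $\{|\eta|^2\le c/\eps\}$. Multiplying by $e^{-i\xi\cdot(z-x)}$ and integrating gives the first bound. For $z=x$ the odd term $P$ does not contribute, which gives the second.
\end{proof}

To finish the proof we estimate $\mathcal R$. Choose now $0=s_0<\dots<s_n=1$ such that $\det H(s_j\gamma)=2^j\det H(0)$ for $j<n$ and $\det H\le2^n\det H(0)$. (If $\gamma=0$, take $n=0$.) The matrices $H(s_j\gamma)$ increase, and each determinant is at most twice the previous one. Therefore $H(s_j\gamma)\le2H(s_{j-1}\gamma)$. Put
\[
q_j=q(s_j\gamma),\qquad \mathcal M_j=\{\xi:\ q_j|\xi|^2_{s_j\gamma}\le1\}.
\]
A point $\xi\in U\setminus\mathcal M$ lies either in $U\setminus\mathcal M_0$ or in $\mathcal M_{j-1}\setminus\mathcal M_j$ for some $j\ge1$. By \eqref{psi}, in these two cases we have, respectively,
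\[
\psi_0(\xi)\ge c|\xi|_0^2,\quad |\xi|_0^2>\frac1{q_0};\qquad\qquad
\psi_{s_{j-1}\gamma}(\xi)\ge\frac13|\xi|^2_{s_{j-1}\gamma},\quad |\xi|^2_{s_{j-1}\gamma}>\frac1{2q_j}.
\]
Write $e^{-t\psi_\gamma}=e^{-t\psi_{s\gamma}}G_s$ with $s=0$ or $s=s_{j-1}$, and apply the second inequality in \eqref{wiener}. The definition of $Q$ gives $q_j\le CQ/\ln(j+2)$. So for $t\ge CQ$
\[
\int_{U\setminus\mathcal M}e^{-t\psi_\gamma}d\xi\le CJ\sum_{j=0}^ne^{-ct/q_j}\le CJ\sum_{j\ge0}(j+2)^{-c't/Q}\le Ce^{-c''t/Q}J .
\]
If $t/Q$ is large enough, the right-hand side is at most $J/2$. Then $J\le2\int_{\mathcal M}e^{-t\psi_\gamma}\le C\det(tH)^{-1/2}$, and consequently $\mathcal R\le Ce^{-c''t/Q}$. Part 1 of Theorem \ref{T1} now follows from Proposition \ref{P1}.

\begin{proof}[Proof of Corollary \ref{C2}]
Let $R=C(1+|\gamma|)^{1/(p-1)}$ with $C$ large. Then $\int_{|y|>R}|y|^4a_\gamma\le C$, and so
\[
\int(\xi\cdot y)^4a_\gamma\le R^2|\xi|^2|\xi|_\gamma^2+C|\xi|^4 .
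\]
By Lemma \ref{L1}, $q(\gamma)\le CR^2e^{-c|\gamma|}$, while $\ln\det H(\gamma)\le C(1+|\gamma|)R$. Hence $Q$ is bounded. Finally, $|\ln\det H|\le C\ln(2+\Phi(x/t))$ by \eqref{trace}, so $v\sim w$ implies \eqref{log}.
\end{proof}

\subsection{Necessary conditions. Proof of Theorem \ref{T1}, part 2, and of Theorem \ref{T2}}

In this subsection $a$ is steep.

\begin{lemma}\label{L5}
Let $x=t\nabla\Lambda(\gamma)$ and $\Sigma=tH(\gamma)$. Suppose that
\begin{equation}\label{vol}
|\{\xi:\ t\psi_{\gamma'}(\xi)\le1\}|\le B\det(tH(\gamma'))^{-1/2}
\end{equation}
whenever $x'=t\nabla\Lambda(\gamma')$ satisfies $\Sigma^{-1}(x'-x)\cdot(x'-x)\le1$. Then $q(\gamma)\le C(B,d)\,t$.
\end{lemma}

\begin{proof}
We first show that \eqref{vol} forces a fixed share of the variance to come from moderate jumps. Let $\mu_{\gamma'}$ be the image of $ta_{\gamma'}dy$ under $y\mapsto(tH(\gamma'))^{-1/2}y$. Then $\int y\otimes y\,d\mu_{\gamma'}=\mathrm{Id}$. Condition \eqref{vol} says that $\widetilde\psi(\eta)=\int(1-\cos\eta\cdot y)\,d\mu_{\gamma'}$ satisfies $|\{\widetilde\psi\le1\}|\le B$.

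Put $A=4\sqrt d$, fix a unit vector $\theta$, and let $\eps=\int_{|y|\le A}(\theta\cdot y)^2d\mu_{\gamma'}$. By Chebyshev's inequality,
\[
\widetilde\psi(\tau\theta)\le\tfrac12\tau^2\eps+\tfrac18\le\tfrac14\qquad\text{for }4\tau^2\eps\le1 .
\]
Also $\widetilde\psi(\zeta)\le\frac14$ for $|\zeta|\le\frac12$. By subadditivity $\widetilde\psi(\tau\theta+\zeta)\le1$, so $B\ge c_d\eps^{-1/2}$. Hence, with some $\eps_0=\eps_0(B,d)\in(0,1]$,
\begin{equation}\label{share}
\int_{(tH(\gamma'))^{-1}y\cdot y\le A^2}y\otimes y\;a_{\gamma'}(y)\,dy\ \ge\ \eps_0H(\gamma').
\end{equation}

Now let $\gamma_u=\gamma+\Sigma^{-1/2}u$, and put
\[
\phi(u)=\int|y|^2e^{u\cdot y}d\mu_\gamma=\tr\big(H(\gamma)^{-1}H(\gamma_u)\big),\qquad
\varkappa=\frac{2d}{\eps_0},\qquad u_0=\min\Big(\frac1\varkappa,\frac{\ln(3/2)}{A\sqrt\varkappa}\Big).
\]
We claim that $\gamma_u\in\Gamma$ and $\phi(u)<\varkappa$ for $|u|\le u_0$. We have $\phi(0)=d<\varkappa$, and by steepness $\phi$ is unbounded on any segment that reaches $\partial\Gamma$. So if the claim fails, there is $u$ with $|u|\le u_0$ such that $\phi(u)=\varkappa$ and $\phi\le\varkappa$ on $[0,u]$.

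On this segment $H\le\varkappa H(\gamma)$. Therefore $|\Sigma^{-1/2}(t\nabla\Lambda(\gamma_u)-x)|\le\varkappa|u|\le1$, and \eqref{share} holds at $\gamma'=\gamma_u$. The ellipsoid in \eqref{share} lies in $\{\Sigma^{-1}y\cdot y\le A^2\varkappa\}$. Taking the trace against $H(\gamma)^{-1}$, we get
\[
2d=\eps_0\varkappa\le\int_{|y|\le A\sqrt\varkappa}|y|^2e^{u\cdot y}d\mu_\gamma\le\tfrac32d,
\]
which is impossible. This proves the claim.

It follows that $\int|y|^2\cosh(u_0\theta\cdot y)\,d\mu_\gamma\le\varkappa$ for every unit $\theta$. Thus
$q(\gamma)/t=\max_\theta\int(\theta\cdot y)^4d\mu_\gamma\le2\varkappa/u_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, part 2]
Let $x'=t\nabla\Lambda(\gamma')$ and $\Delta(x',t)\le B$. Since $\int f_{\gamma'}\,dz\le1$, Plancherel's theorem gives
\begin{equation}\label{planch}
\int|\hat f_{\gamma'}|^2d\xi\le C_d(1+B)\det(tH(\gamma'))^{-1/2}.
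\end{equation}
On the other hand, $|\hat f_{\gamma'}|\ge e^{-t\psi_{\gamma'}}-e^{-t\Lambda(\gamma')}$, which is at least $e^{-1}-e^{-2}$ on $\{t\psi_{\gamma'}\le1\}$. So \eqref{vol} holds with a constant depending on $B$ and $d$, and Lemma \ref{L5} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $(N-1)\vartheta<1$ and $|\nabla\Lambda(\gamma)|\le t^{N-1}$. By Lemma \ref{L1}, $|\nabla\Lambda(s\gamma)|\le Ct^{N-1}\ln t$ for $0\le s\le1$. Hence $\bar q(\gamma)\le Ct^{1-\eps}$ for some $\eps>0$. By \eqref{trace}, $Q(\gamma)\le Ct^{1-\eps}\ln\ln t$, and part 1 of Theorem \ref{T1} applies.

Let $(N-1)\vartheta>1$, and take $N'\in(1,N)$ with $(N'-1)\vartheta>1$. There are $\gamma_n$ such that $t_n=|\nabla\Lambda(\gamma_n)|^{1/(N'-1)}\to\infty$ and $q(\gamma_n)/t_n\to\infty$. Suppose that $\Delta(x,t)\le B$ for $|x|\le t^N$ and all large $t$. By continuity choose $s_n\le1$ with $q(s_n\gamma_n)=2C_Bt_n$. By Lemma \ref{L1}, at the point $s_n\gamma_n$ we have
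\[
t_n|\nabla\Lambda|+\sqrt{t_n\tr H}\le Ct_n^{N'}\ln t_n\le t_n^N
\]
for large $n$. Part 2 of Theorem \ref{T1} then gives $q(s_n\gamma_n)\le C_Bt_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (a) implies (c).

(c)$\Rightarrow$(d). Condition (c) means that $\Delta(\cdot,T)$ is bounded. By part 2 of Theorem \ref{T1}, $q\le K$ on $\Gamma$ for some $K$. Since $e^{-T\psi_\gamma}\le|\hat f_\gamma(\cdot,T)|+e^{-T\Lambda(\gamma)}$, for $k\ge2$ we have
\[
e^{-kT\psi_\gamma}\le4|\hat f_\gamma(\cdot,T)|^2+2^ke^{-kT\Lambda(\gamma)} .
\]
If $kT\ge dK$, then \eqref{planch} and \eqref{det} give \eqref{N} with $kT$ in place of $T$.

(d)$\Rightarrow$(a), (b). Fix $t\ge T$ such that $t\psi_0>1$ outside $U$. Then $\{t\psi_\gamma\le1\}\subset U$, so \eqref{N} gives \eqref{vol} on all of $\Gamma$. By Lemma \ref{L5}, $q\le K$ for some $K$.

Let $\xi\in U\setminus\mathcal M$, so that $|\xi|^2_\gamma>1/K$. Either $|\xi|_0^2\ge1/K$, or $|\xi|^2_{s\gamma}=1/K$ for some $s\in(0,1)$. In both cases \eqref{psi} and monotonicity give $\psi_\gamma(\xi)\ge c$. By \eqref{N}, $\mathcal R\le Ct^{d/2}e^{-c(t-T)}$ for all $t\ge T$. Proposition \ref{P1} now gives (a), (b) and the rate $O(1/t)$.

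(b)$\Rightarrow$(c). We use only that $q\le K$ and that $v(\cdot,T)\le Cw(\cdot,T)$ for one $T\ge\max(2,dK)$. For $z=T\nabla\Lambda(\gamma')$, Lemma \ref{L2} gives
\[
f_\gamma(z,T)\le C(\det H(\gamma'))^{-1/2}e^{-T\beta(\gamma,\gamma')}\le C'(\det H(\gamma))^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The one-dimensional case. Proof of Theorem \ref{T3}}

In view of Theorem \ref{T2}, we assume that $v/w\to1$ uniformly and that $q$ is unbounded, and we show that we are in the excluded case.

The function $H$ is even and increases to $\infty$ on $[0,b_*)$. For $\gamma\in[0,b_*)$ define $\delta(\gamma)>0$, $\gamma^+$ and $\tau(\gamma)$ by
\[
H(\gamma+\delta(\gamma))=2H(\gamma),\qquad\gamma^+=\gamma+\delta(\gamma),\qquad\tau(\gamma)=\frac1{\delta(\gamma)^2H(\gamma)} .
\]
From $y^2\le2\delta^{-2}\cosh\delta y$ we get $q\le4\tau$, so $\tau$ is unbounded. Let $\gamma_n$ be any sequence with $t_n=\tau(\gamma_n)\to\infty$. Then $\gamma_n\to b_*$ and $\delta_n=\delta(\gamma_n)\to0$. We claim that, locally uniformly in $u\le1$,
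\begin{equation}\label{IG}
h_n(u):=\frac{H(\gamma_n+\delta_nu)}{H(\gamma_n)}\to(1-\alpha u)^{-3/2},\qquad\alpha=1-2^{-2/3}.
\end{equation}

{\it Step 1: passage to a limit.} We have $h_n(u)=\int e^{uy}d\pi_n$ with probability measures $\pi_n$. Also $h_n(1)=2$, and $h_n(u)\le1$ for fixed $u<0$ and large $n$. So along a subsequence $\pi_n\to\pi$ weakly, and $h_n\to h=\int e^{uy}d\pi$ on $(-\infty,1)$, with $h(1)\le2$. Define $F_n$ and $F$ by $F_n''=h_n$ and $F''=h$, with value and first derivative zero at $0$.

Fix $s>0$. Tilt the law of $X_{st_n}$ by $\gamma_n$, centre it, and multiply the variable by $\delta_n$. The resulting law has cumulant function $sF_n$, so it converges weakly to a law $P_s$ with cumulant function $sF$. Its atom has mass at most $e^{-st_n}$. By our assumption its density is $(1+o(1))W_n$ uniformly on $\R$, where
\begin{equation}\label{Wn}
W_n(z)=(2\pi sh_n(u))^{-1/2}e^{-s(uF_n'(u)-F_n(u))},\qquad z=sF_n'(u).
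\end{equation}
Hence on the interval $sF'((-\infty,1))$ the law $P_s$ has the density \eqref{Wn} with $h,F$ in place of $h_n,F_n$.

{\it Step 2: the equation for $h$.} This computation goes back to Daniels \cite{Dan2}. Tilt $P_s$ by $u_0<1$ and apply Chernoff's bound. For small $\eps$ we obtain, as $s\to\infty$,
\[
\int_{u_0-\eps}^{u_0+\eps}\sqrt{\frac{sh(u)}{2\pi}}\exp\Big(-s\int_{u_0}^u(y-u_0)h(y)\,dy\Big)du=1+O(e^{-cs}).
\]
By Laplace's method the left-hand side equals $1+\frac1s\big(\frac{5h'^2}{24h^3}-\frac{h''}{8h^2}\big)(u_0)+O(s^{-2})$. Therefore $5h'^2=3hh''$, that is, $(h^{-2/3})''=0$. So $h(u)=(1-\alpha'u)^{-3/2}$ with $0\le\alpha'\le\alpha$. Thus $P_s$ is a Gaussian or a shifted inverse Gaussian law, and its support is unbounded above.

{\it Step 3: $\alpha'=\alpha$.} Otherwise $h(1)<2$, so a positive part of the mass of $e^yd\pi_n$ escapes to $+\infty$. Then $h_n(u)\to\infty$ for every $u>1$, where $h_n=\infty$ outside its domain. Let $I$ be a compact interval to the right of $sF'(1)$. The solution $u_n(z)$ of $sF_n'(u)=z$ then tends to $1$ uniformly on $I$. Since $W_n\le\sqrt{u_n'}$,
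\[
\int_IW_n\,dz\le\Big(|I|\int_Iu_n'\,dz\Big)^{1/2}\to0 .
\]
So $P_s$ has no mass to the right of $sF'(1)$, contrary to Step 2. The limit is therefore the same for all subsequences. It is continuous and $h_n$ is eventually monotone on each compact set, so \eqref{IG} follows.

{\it Step 4: iteration.} As $\ln H$ is convex, $\delta(\gamma^+)\le\delta(\gamma)$, and so $\tau(\gamma^+)\ge\tau(\gamma)/2$. Hence \eqref{IG} applies also to the sequence $\gamma_n^+$. For this sequence the ratio in \eqref{IG} equals $\frac12$ at $u=-\delta_n/\delta(\gamma_n^+)$. It follows that
\[
\frac{\delta(\gamma^+)}{\delta(\gamma)}\to2^{-2/3}=1-\alpha,\qquad\frac{\tau(\gamma^+)}{\tau(\gamma)}\to2^{1/3}>1\qquad\text{as }\tau(\gamma)\to\infty .
\]
Start from a point where $\tau$ is large enough and put $\gamma_{n+1}=\gamma_n^+$. Then $\tau(\gamma_n)\to\infty$ and $\delta_{n+1}/\delta_n\to1-\alpha$. So $b_*<\infty$ and $\eps_n:=b_*-\gamma_n\sim\delta_n/\alpha$. Now \eqref{IG} says that
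$H(b_*-\lambda\eps_n)/H(b_*-\eps_n)\to\lambda^{-3/2}$ locally uniformly in $\lambda\ge1$. Since $\eps_n/\eps_{n+1}$ is bounded, $H(b_*-\eps)$ is regularly varying with index $-3/2$. Theorem \ref{T3} is proved.

\subsection{Logarithmic asymptotics. Proof of Theorem \ref{T4}}

We need two lower bounds. The function $a*a$ is continuous and positive at $0$. Chaining small balls, we get $a^{*2k}(z)\ge c^k$ for $|z|\le ck$. Keeping one term in \eqref{v} then gives
\begin{equation}\label{crude}
\ln v(z,t)\ge-C\big(t+|z|\ln(2+|z|/t)\big),\qquad t\ge\tfrac12 .
\end{equation}
By the semigroup property, $v(x,t+t')\ge\mathbb E\,v(x-X_t,t')$.

\begin{lemma}\label{L6}
Let $R_0\le R<\infty$, $t\ge1$, $r\in\R^d$ and $\rho=\sqrt{tR(1+\Phi_R(r))}$. Then
\[
\ln v(tr,t+1)\ge-t\Phi_R(r)-t\int_{|y|>R}a\,dy-C\rho\ln(2+\rho+|r|).
\]
\end{lemma}

\begin{proof}
With probability $\exp(-t\int_{|y|>R}a)$ there is no jump longer than $R$ before time $t$. Condition on this event, and tilt by the vector $\gamma$ with $\nabla\ell_R(\gamma)=r$. Under the tilted law $X_t$ has mean $tr$, and by Lemma \ref{L1} the trace of its covariance is at most $C\rho^2$. So $|X_t-tr|\le C\rho$ with tilted probability at least $\frac12$. On this event the density of the conditioned law with respect to the tilted one is at least $e^{-t\Phi_R(r)-C|\gamma|\rho}$. It remains to use $|\gamma|\le C\ln(2+|r|)$, and \eqref{crude} at time $1$.
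\end{proof}

{\it Part 1.} There is $r_0>0$ such that $Q$ and $|\ln\det H|$ are bounded for $|x|\le r_0t$. In this region \eqref{log} follows from Theorem \ref{T1}. For $|x|\ge r_0t$ the term $\ln t$ is negligible. By \eqref{scal}, a bounded shift of time changes $t\Phi(x/t)$ by a factor $1+O(1/t)$.

Whenever $\Lambda(\gamma)<\infty$ we have $a_\gamma^{*k}\le\Lambda(\gamma)^{k-1}\sup a_\gamma$, and so $f_\gamma\le\sup a_\gamma$. Using \eqref{sup} and optimizing in $\gamma$, we get
\[
v(x,t)\le C_1\exp\Big(-(t+T_0)\Phi\Big(\frac x{t+T_0}\Big)\Big).
\]
This is the upper bound. For the lower bound in $r_0t\le|x|\le Mt$, apply Lemma \ref{L6} with $R$ fixed, so that $\rho=O(\sqrt t)$. Then let $R\to\infty$ and use $\Phi_R\to\Phi$.

\smallskip
{\it Part 2, sufficiency.} Fix $\eps\in(0,1)$. For large $|r|$ put $\lambda=|r|^{\eps/4}$ and $R=|r|/\lambda$. Then $\lambda^{1/\eps}=|r|^{1/4}=o(\Phi(r/\lambda))$. By \eqref{scal} and by \eqref{trunc} at the point $r/\lambda$,
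\[
\Phi_R(r)\le\frac\lambda{1-\eps}\big(\Phi_R(r/\lambda)+|r|^{1/4}\big)\le\frac{1+o(1)}{1-\eps}\,\lambda\Phi(r/\lambda)\le\frac{1+o(1)}{1-\eps}\,\Phi(r).
\]
Moreover, $\rho\le C\sqrt t\,|r|^{1-\eps/8}\sqrt{\ln|r|}$. So the last two terms in Lemma \ref{L6} are $o(t|r|)=o(t\Phi(r))$ as $|r|\to\infty$, uniformly in $t\ge1$. Together with part 1 this gives \eqref{log} uniformly in $x$.

\smallskip
{\it Part 2, necessity.} Suppose that $\Phi_R(x_n)\ge(1+3\delta)\Phi(x_n)$, where $\delta>0$ and $R=|x_n|\to\infty$. Put $\lambda=R^{\eps/4}$ and $r=x_n/\lambda$. For small $\eps$ and large $n$, \eqref{scal} gives
\[
\Phi_R(r)\ge(1-\eps)\Phi_R(x_n)/\lambda-R^{1/4}\ge(1+2\delta)\Phi(r).
\]
Fix $t$. Either $X$ makes a jump longer than $R$ before time $t$, or it does not. Using Chernoff's bound in the second case, we obtain
\[
\int_{|x-tr|\le1}v(x,t)\,dx\le Cte^{-bR/2}+e^{-t\Phi_R(r)+C\ln R}.
\]
Here $t\Phi(r)=o(R)$ and $\ln R=o(\Phi(r))$. By the bound on the maximizer in Lemma \ref{L1}, $t\Phi(x/t)=t\Phi(r)+O(\ln R)$ on the ball of integration. So for large $n$ this ball contains a point $x$ with $\ln v(x,t)\le-(1+\delta)t\Phi(x/t)$. This holds for every fixed $t$, with the same $\delta$ and arbitrarily large $|x|$. Hence \eqref{log} is not uniform.

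\smallskip
{\it Part 3.} Under ${\bf A}_1$ we have $\Phi(x)\le b|x|$ and $\Phi(x)\sim b|x|$, since $\Lambda$ is finite for $|\gamma|<b$ and infinite for $|\gamma|>b$. Write again $\Lambda_R=1+\ell_R$.

Assume \eqref{trunc1}, and let $|x|=R$ be large. For $|\gamma|=(1+s)b_1$ with $s\ge0$, Jensen's inequality gives $\Lambda_R(\gamma)\ge R^{1+s}\ge R+sb_1R$. Hence $\Phi_R(x)\le b_1R$. As $b_1>b$ is arbitrary, \eqref{trunc} follows.

If \eqref{trunc1} fails, there are $b_1>b$, arbitrarily large $R$, and vectors $\gamma$ with $|\gamma|=b_1$ and $\Lambda_R(\gamma)\le R+1$. Take $\theta\in(b/b_1,1)$ and $x=R\gamma/b_1$. Then
\[
\Phi_R(x)\ge\theta\gamma\cdot x-\Lambda_R(\theta\gamma)\ge\theta b_1R-(R+1)^\theta,
\]
so \eqref{trunc} fails. Theorem \ref{T4} is proved.

\subsection{The region of extra-large deviations. Proof of Theorem \ref{T5}}

Write $\mathcal D=\mathcal D_L(x)$. By \eqref{lt}, $m_L(y)\le Ce^{-b|y|}$. Hence $\mathcal D\ge c|x|$ for large $L$, and $\sum_ym_L(y)^\eps\le C_\eps L^d$ for every $\eps\in(0,1)$.

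For the upper bound use $t^k/k!\le e^{\lambda t}\lambda^{-k}$ with $\lambda=e^{(1-\eps/2)L}$. If the sum of $k$ jumps is within distance $1$ of $x$, the centres of their cubes form a chain allowed in the definition of $\mathcal D$. For such a chain
\[
\lambda^{-k}\prod_jm_L(y_j)\le e^{-(1-\eps)\mathcal D}\prod_j\big(e^{-\eps L/2}m_L(y_j)^\eps\big).
\]
Summing over all chains, we get for large $L$
\[
\int_{|z-x|\le1}v(z,t)\,dz\le e^{\lambda t-(1-\eps)\mathcal D}\sum_{k\ge1}\big(C_\eps L^de^{-\eps L/2}\big)^k\le e^{\lambda t-(1-\eps)\mathcal D}.
\]
Since $\lambda t=|x|e^{-\eps L/2}=o(\mathcal D)$, the upper bound follows. Comparison with \eqref{crude} also shows that $\mathcal D\le C|x|L$.

For the lower bound take a chain of cost at most $\mathcal D+1$. Its length satisfies $k\le(\mathcal D+1)/L\le C|x|$, so $(t/2)^k/k!\ge e^{-k(L+C)}$. With $\rho=1+2k\sqrt d/L$ we obtain
\[
\mathbb P\big(|X_{t/2}-x|\le\rho\big)\ge e^{-t/2}\frac{(t/2)^k}{k!}\prod_jm_L(y_j)\ge e^{-\mathcal D-1-t-Ck}.
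\]
Apply \eqref{crude} on the remaining time interval of length $t/2$. For $|z-x|\le1$ this gives
\[
\ln v(z,t)\ge-\mathcal D-C(t+k+L)=-(1+o(1))\mathcal D,
\]
which completes the proof.

\section{Lacunary convolution kernels}

The two families below are defined on $\R$ and satisfy \eqref{lt} with $b=p=1$, together with ${\bf A}_1^s$. They therefore meet all hypotheses of \cite[Theorem 3.8]{GKPZ}.

\subsection{Sparse kernels}

Let $R_1\ge1$ and $R_{n+1}\ge3R_n$. Put $a(y)=ce^{-|y|}$ when $|y|\in\bigcup_n[R_n,2R_n]$, and $a(y)=0$ otherwise. For $b_1>1$ and $2R_n\le R\le R_{n+1}$,
\[
\ln\int_{|y|\le R}e^{b_1y}a(y)\,dy=2(b_1-1)R_n+O(1).
\]
By Theorem \ref{T4}, the asymptotics \eqref{log} is uniform in $x$ if and only if $\ln R_{n+1}=o(R_n)$. In particular, it is not uniform when $R_{n+1}=3e^{R_n}$.

\subsection{Dyadic kernels. Proof of Theorem \ref{T1}, part 3}

Choose a non-decreasing sequence $m_j\ge1$ with $m_j\ge g(8^j)$, $m_{j+1}\le2m_j$ and $m_j=o(\ln j)$. Take $j_0$ such that $m_j<2^j$ for $j\ge j_0$, and put
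\[
a(y)=ce^{-|y|}\sum_{j\ge j_0}\mathbf 1_{\{2^j\le|y|\le2^j+m_j\}} .
\]
Then $\Gamma=(-1,1)$. For $2^{-n-1}\le1-\gamma\le2^{-n}$ we have $\int y^ka_\gamma\,dy\asymp m_n2^{kn}$ for $k=2,4$. Hence $H(\gamma)\asymp m_n4^n$ and $q(\gamma)\asymp1/m_n$. So $q\,(1+g(H))$ is bounded on $\Gamma$.

Let $\gamma=1-2^{-n}$ and $\xi_k=2\pi2^{-k}$, where $n/2\le k\le n$. On the $j$-th interval of the support, $1-\cos\xi_ky$ is at most $C4^{j-k}$ if $j<k$, and at most $Cm_j^24^{-k}$ if $j\ge k$. Therefore
\[
\psi_\gamma(\xi_k)\le C\sum_{j<k}m_j4^{j-k}+C4^{-k}\sum_jm_j^3e^{-2^{j-n}}\le Cm_n .
\]
By \eqref{psi} and subadditivity, $\psi_\gamma\le Cm_n$ on the intervals $|\xi-\xi_k|\le2^{-n}m_n^{-1/2}$. For large $n$ these intervals are disjoint and lie in $[-1,1]$, and their length is of order $H(\gamma)^{-1/2}$. Thus for every $T$
\[
\sqrt{H(\gamma)}\int_{-1}^1e^{-T\psi_\gamma}d\xi\ge c\,n\,e^{-CTm_n}\to\infty\qquad\text{as }n\to\infty .
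\]
So \eqref{N} fails for every $T$, although $q$ is bounded. If $v(\cdot,t)\le Cw(\cdot,t)$ held for one sufficiently large $t$, the proof of (b)$\Rightarrow$(c) in Theorem \ref{T2} would give (c), and hence \eqref{N}. Therefore $\sup_xv(x,t)/w(x,t)=\infty$ for all large $t$. This completes the proof of Theorem \ref{T1}.

\end{document}
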